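\documentclass[twoside,11pt]{amsart}
\usepackage{amsmath,amssymb,times}
\def\m{{\mathfrak m}}
\def\p{{\mathfrak p}}
\def\q{{\mathfrak q}}
\def\K{{\mathbb K}}
\def\LL{{\mathbb L}}
\def\T{{\mathbb T}}
\def\E{{\mathbb E}}
\DeclareMathOperator{\depth}{depth}
\DeclareMathOperator{\hgt}{ht}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Claim}{Claim}
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Corollary}[Theorem]{Corollary}
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Setting}[Theorem]{Setting}
\newtheorem{Example}[Theorem]{Example}
\newtheorem{Definition}[Theorem]{Definition}

\begin{document}

\title{Sally's Conjecture for ideals of arbitrary analytic spread}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $I$ be an ideal of a Cohen-Macaulay local ring $R$, with minimal reduction $J$. We work under the residual and depth conditions for which $I^{k+1}=JI^k$ is known to make ${\rm gr}_I(R)$ Cohen-Macaulay. We prove that ${\rm gr}_I(R)$ is almost Cohen-Macaulay if $I^{k+1}/JI^k$ has length one or, more generally, is isomorphic to a normal Cohen-Macaulay quotient of $R$. Normality cannot be omitted. The theorem allows any analytic spread and any reduction number. It contains the version of Sally's conjecture proved by Mantero and Xie, without their $j$-stretched hypothesis and with weaker intersection conditions. We also give a counterexample to one implication of their Cohen-Macaulay criterion, and prove a substitute.
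\end{abstract}

\maketitle

\section{Introduction}

Let $(R,\m)$ be a Cohen-Macaulay local ring of dimension $d$, let $I$ be an ideal of height $g$ and analytic spread $\ell$, and let $J$ be a minimal reduction of $I$. A basic problem about blowup algebras is to bound the depth of $G={\rm gr}_I(R)$ in terms of the modules $I^{n+1}/JI^n$.

For $I=\m$, Sally showed that $G$ is Cohen-Macaulay when $\m^2=J\m$ \cite{S1}. Her work \cite{S4} led to the conjecture that $G$ is almost Cohen-Macaulay, that is, $\depth G\geq d-1$, when $\lambda(\m^2/J\m)=1$. Rossi and Valla \cite{RV1} and Wang \cite{W} proved it. Later work \cite{CPV,E,H,R} extended it to $\m$-primary ideals in the following form (see \cite[Theorem 4.4]{RV}): one has $\depth G\geq d-1$ if, for some $p\geq1$,
\begin{equation}\label{old}
J\cap I^{n+1}=JI^n\ \text{ for } n<p,\qquad \lambda(I^{p+1}/JI^p)\leq1.
\end{equation}

For ideals that are not $\m$-primary, the counterpart of Sally's first theorem is due to Johnson and Ulrich \cite{JU} and to Goto, Nakamura and Nishida \cite{GNN}. Under suitable residual conditions, $G$ is Cohen-Macaulay if $I^{k+1}=JI^k$ and
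\begin{equation}\label{dep}
\depth R/I^j\geq d-\ell+k-j\quad\text{for }1\leq j\leq k.
\end{equation}
For strongly Cohen-Macaulay ideals satisfying $G_\ell$, one may take $k=\ell-g+1$. Depth estimates for ideals with small reduction number or small analytic deviation were then given in \cite{Gh,AGH}.

The counterpart of Sally's conjecture has been less complete. Polini and Xie \cite{PX} proved it for ideals of almost minimal $j$-multiplicity. Mantero and Xie \cite[Theorem 4.6]{MX} showed that \eqref{old} implies $\depth G\geq d-1$ if $I$ is $j$-stretched, $\ell=d$, the conditions $G_d$ and $AN^-_{d-2}$ hold, and $\depth R/I\geq\min\{1,\dim R/I\}$. Both results need maximal analytic spread, and both restrict $I^2$: condition \eqref{old} requires either $\lambda(I^2/JI)\leq1$ or $J\cap I^2=JI$. This already excludes simple perfect ideals of height two (Example \ref{almlin}).

In this paper we prove Sally's conjecture in the whole range \eqref{dep}. Our first main result, Theorem \ref{free}, has no residual hypothesis. Consider the filtration obtained by following the powers of $I$ up to $I^p$ and multiplying by $J$ from then on. Suppose that its associated graded module is unmixed, and that $I^{p+1}/JI^p$ is isomorphic to a normal domain $D=R/\p$ with $\hgt\p\geq\ell$. Then the corresponding Sally module is free over $D[X_1,\dots,X_\ell]$.

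Our second main result, Theorem \ref{sally}, applies this to ideals satisfying \eqref{dep} and residual conditions that follow from $G_\ell$ and $AN^-_{\ell-k-1}$. If $I^{k+1}/JI^k\cong D$ is a normal domain, then
$$\depth G\geq\depth D+\ell-1,\qquad \dim D=d-\ell,$$
and the inequality is an equality unless $D$ is Cohen-Macaulay. Nothing is assumed about $I^{n+1}/JI^n$ or $J\cap I^{n+1}$ for $n<k$. The theorem also has a version at every level $p\geq k$, and for $\ell=d$ it has the following consequences.
\begin{itemize}
\item The depth bound of \cite[Theorem 4.6]{MX} holds without $j$-stretchedness and without any assumption on $\depth R/I$.
\item If $\depth R/I\geq1$, as is assumed in \cite{MX} for ideals that are not $\m$-primary, then $G_d$, $AN^-_{d-3}$ and $\lambda(I^3/JI^2)\leq1$ suffice.
\item If $I$ is strongly Cohen-Macaulay and satisfies $G_d$, then $\lambda(I^{d-g+2}/JI^{d-g+1})\leq1$ suffices.
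\end{itemize}
One would like to know that $G$ is almost Cohen-Macaulay whenever $D$ is a Cohen-Macaulay domain, normal or not. Example \ref{nonnormal} shows that this is false in every dimension $d\geq4$.

We also revisit \cite[Theorem 4.1]{MX}. It states that, for a $j$-stretched ideal as above, $G$ is Cohen-Macaulay if and only if the reduction number equals the index of nilpotency. The ``only if'' part fails for linearly presented perfect ideals of height two (Example \ref{linear}). Corollary \ref{stretched} gives a substitute. It is a sufficient condition for every $k$, but we prove its necessity only for $k=\ell-g+1$.

Our methods have several sources. The Sally modules below are those of Vasconcelos \cite{V} and Vaz Pinto \cite{VP}. The use of multiplication by one element of $I$ goes back to the proofs of Sally's conjecture. Our way of using it on a torsion-free module over a polynomial ring was suggested by Kumashiro's work \cite{K} on Rossi's conjecture for $\m$-primary ideals. The complexes $\LL(n)$ of Section 3 were used by Huckaba and Marley \cite{HM} in the $\m$-primary case. We need neither superficial elements nor Ratliff-Rush filtrations.

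Section 2 contains the definitions and the hypotheses. In Section 3 we study when the truncated filtration has a Cohen-Macaulay associated graded module. The main theorems are proved in Section 4. Section 5 treats perfect ideals of height two and shows that several hypotheses are needed.

\section{The Main Definitions}

Throughout, $(R,\m)$ is a Noetherian local ring of dimension $d$ with infinite residue field, and $I$ is a proper ideal of height $g$ and analytic spread $\ell$. The zero module has infinite depth.
\begin{itemize}
\item $J=(x_1,\dots,x_\ell)$ is a minimal reduction of $I$, and $J_i=(x_1,\dots,x_i)$.
\item $r$ is the least integer with $I^{r+1}=JI^r$.
\item $N_n=I^{n+1}/JI^n$ and $G={\rm gr}_I(R)$.
\item $A=R[X_1,\dots,X_\ell]$ is standard graded, and $X_i$ acts on the graded modules below through multiplication by $x_i$.
\end{itemize}

If $N_p$ is cyclic, it is generated by a product $ab$ with $a\in I$ and $b\in I^p$. Since $bI\subseteq JI^p+(ab)$, induction gives
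\begin{equation}\label{ab}
I^{n+1}=JI^n+(a^{n-p+1}b)\quad\text{for all }n\geq p.
\end{equation}

\begin{Definition}
Let $p\geq1$. The {\rm truncation} of the $I$-adic filtration at $p$ is given by $F_n=R$ for $n\leq0$, $F_n=I^n$ for $0\leq n\leq p$, and $F_n=J^{n-p}I^p$ for $n\geq p$. We set
$$G^{(p)}=\bigoplus_{n\geq0}F_n/F_{n+1},\qquad C^{(p)}=\bigoplus_{n\geq0}I^n/F_n.$$
\end{Definition}

Both are finite graded $A$-modules. The module $G^{(p)}$ has dimension $d$, and it equals $G$ if $p\geq r$. Up to a shift, $C^{(1)}$ is the Sally module. If $R$ is Cohen-Macaulay and $I$ is $\m$-primary, then by the Valabrega-Valla criterion \cite{VV,RV} the first half of \eqref{old} says exactly that $G^{(p)}$ is Cohen-Macaulay.

Assume that $R$ is Cohen-Macaulay. We use the following terminology from \cite{U}.
\begin{itemize}
\item $I$ satisfies $G_s$ if $\mu(I_\q)\leq\hgt\q$ for all $\q\in V(I)$ with $\hgt\q<s$.
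\item If $H\subsetneq I$ is generated by $i$ elements, $H:I$ is a {\it geometric $i$-residual intersection} when $\hgt(H:I)\geq i$ and $\hgt(I+(H:I))>i$.
\item $I$ satisfies $AN^-_t$ if $R/(H:I)$ is Cohen-Macaulay for all geometric $i$-residual intersections with $i\leq t$. This is automatic for $t<g$.
\end{itemize}

The next hypotheses are modeled on those of \cite{GNN}.

\begin{Setting}\label{set}
Let $R$ be Cohen-Macaulay, let $k\geq1$, and put $c(h)=\max\{0,k-\ell+h\}$. Assume the following.
\begin{enumerate}
\item Let $\q$ be a prime of height $h<\ell$. If $I\not\subseteq\q$, then $J_{h+1}\not\subseteq\q$. If $I\subseteq\q$, then $I_\q^{c(h)+1}=J_hI_\q^{c(h)}$.
\item $R/(J_i:I)$ is Cohen-Macaulay for $0\leq i\leq\ell-k-1$.
\item $\depth R/I^j\geq d-\ell+k-j$ for $1\leq j\leq k$.
\end{enumerate}
\end{Setting}

Suppose that $I$ satisfies $G_\ell$ and that $x_1,\dots,x_\ell$ are general elements of $I$. Then $\hgt(J_i:I)\geq i$ for $i\leq\ell$, and $J_i:I$ is a geometric $i$-residual intersection for $i<\ell$ (see \cite{U} and \cite[Lemma 3.1]{PX}). So (1) holds for every $k$, and (2) follows from $AN^-_{\ell-k-1}$. For such $I$ and $J$, Setting \ref{set} therefore holds in these cases:
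\begin{itemize}
\item[($\star$)] $k=1$, if $\ell=d$ and $I$ satisfies $AN^-_{d-2}$;
\item[($\star$)] $k=2$, if $\ell=d$, $I$ satisfies $AN^-_{d-3}$, and $\depth R/I\geq1$;
\item[($\star$)] $k=\ell-g+1$, if $\depth R/I^j\geq d-g-j+1$ for $1\leq j\leq\ell-g+1$. Strongly Cohen-Macaulay ideals with $G_\ell$ satisfy these inequalities \cite[Remark 2.10]{U}.
\end{itemize}

In Setting \ref{set}, for $n\geq k$, we consider the condition
$$({\rm V}_n)\qquad JI^{k-1}\cap I^{n+1}=JI^n\quad\text{and}\quad\depth I^k/(JI^{k-1}+I^{n+1})\geq d-\ell.$$
It says that the natural map $N_n\to N_{k-1}$ is injective, with cokernel of depth at least $d-\ell$. The depth requirement is vacuous if $\ell=d$.

Finally, let $M$ be a bounded complex of finite $R$-modules, with $M_i$ placed in cohomological degree $-i$. Its depth is $\inf\{i\mid H^i_\m(M)\neq0\}$. We call $M$ {\it acyclic} if $H_i(M)=0$ for $i>0$. We use three standard facts (see \cite{Iy}).
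\begin{itemize}
\item[(D1)] The depth lemma holds for exact sequences of complexes. In particular, $\depth M\geq\min_i\{\depth M_i-i\}$.
\item[(D2)] $\depth M_\q\geq\depth M-\dim R/\q$ for every prime $\q$.
\item[(D3)] If the highest nonzero homology $H_i(M)$ has finite length, then $\depth M=-i$.
\end{itemize}

\section{Structure of the truncated filtrations}

The goal of this section is Theorem \ref{trunc}. We obtain it by comparing the graded strands of a Koszul complex with the truncations of the ordinary Koszul complex.

Let $y_1,\dots,y_s\in R$, and let $F$ be a descending filtration by ideals with $F_n=R$ for $n\leq0$ and $y_jF_n\subseteq F_{n+1}$. Let $\K$ be the Koszul complex of the $y_j$, with terms $\Lambda^i$, cycles $Z_i$ and boundaries $B_i$. Let $\K(n)$ be the subcomplex with terms $F_{n-i}\Lambda^i$, and put $\LL(n)=\K/\K(n)$. For $n\geq1$ put $W_n=\Lambda^n/Z_n\cong B_{n-1}$. Factoring the subcomplex $\cdots\to\Lambda^{n+1}\to Z_n\to0$ out of $\K$ and $\K(n)$ gives
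\begin{align*}
\T(n)&:\quad 0\to W_n\to\Lambda^{n-1}\to\cdots\to\Lambda^0\to0,\\
\E(n)&:\quad 0\to W_n\to F_1\Lambda^{n-1}\to\cdots\to F_n\Lambda^0\to0.
\end{align*}
These fit into exact sequences
\begin{equation}\label{ETL}
0\to\E(n)\to\T(n)\to\LL(n)\to0,
\end{equation}
and for $n\geq n'$ the sequence for $n$ maps naturally to the one for $n'$. We have $H_i(\E(n))=H_i(\K(n))$ for $i<n$, and $H_i(\E(n))=0$ for $i\geq n$. In particular, $H_0(\E(n))=F_n/(y_1,\dots,y_s)F_{n-1}$. Unless we say otherwise, the sequence is $x_1,\dots,x_\ell$.

\begin{Lemma}\label{kos}
Let $F$ be the truncation at $p$. Then $G^{(p)}$ is Cohen-Macaulay if and only if $\depth\LL(n)\geq d-\ell$ for all $n$.
\end{Lemma}

\begin{proof}
Put $t=\depth G^{(p)}$ and $\mathfrak M=(\m,X_1,\dots,X_\ell)$. The homology of the Koszul complex of $X_1,\dots,X_\ell$ on $G^{(p)}$ is killed by the $X_i$. So the local cohomology of this complex is the same for $\m$ and for $\mathfrak M$. Its first nonzero local cohomology module is the annihilator of the $X_i$ in $H^t_{\mathfrak M}(G^{(p)})$, and it sits in cohomological degree $t-\ell$.

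The strand of degree $n$ of this Koszul complex is $\K(n)/\K(n+1)$, the kernel of the surjection $\LL(n+1)\to\LL(n)$. Hence $t\geq d$ if and only if all these kernels have depth at least $d-\ell$. Since $\LL(0)=0$, the assertion follows from (D1).
\end{proof}

The next lemma is a form of Koszul rigidity.

\begin{Lemma}\label{rigid}
For any $y_1,\dots,y_s$ and $F$, if $\depth\LL(m)\geq0$ for all $m<n$, then $\depth\LL(n)\geq-1$.
\end{Lemma}

\begin{proof}
Write $H^i(j,m)$ for $H^i_\m$ of the complex $\LL(m)$ formed with $y_1,\dots,y_j$. It vanishes for $m\leq0$. Mapping cones give exact sequences
$$H^i(j-1,m-1)\to H^i(j-1,m)\to H^i(j,m)\to H^{i+1}(j-1,m-1).$$
Suppose that $H^i(j,m)=0$ for all $i<0$ and $m<n$. In this range the first map is onto, so $H^i(j-1,m)=0$ by induction on $m$. Starting from $j=s$, we get $H^i(j,m)=0$ for all $j$, all $i<0$ and all $m<n$.

Now let $i<-1$. By the above, $H^i(j,n)$ is a quotient of $H^i(j-1,n)$ for every $j$. Since $H^i(0,n)=H^i_\m(R/F_n)=0$, we conclude that $H^i(s,n)=0$.
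\end{proof}

\begin{Proposition}\label{acyc}
Let $R$ be Cohen-Macaulay, let $y_1,\dots,y_s$ and $F$ be as above, and let $n\geq1$. Assume that
\begin{itemize}
\item[(a)] $\depth\LL(m)\geq d-s$ for all $m<n$;
\item[(b)] $\depth\T(n)\geq d-s$;
\item[(c)] $\E(n)_\q$ is acyclic whenever $\hgt\q<s$.
\end{itemize}
Then $\E(n)$ is acyclic.
\end{Proposition}

\begin{proof}
Otherwise choose $\q$ minimal in the support of $\bigoplus_{i>0}H_i(\E(n))$. Then $\depth\E(n)_\q<0$ by (D3), and $\hgt\q\geq s$ by (c). By (D2), the complexes $\T(n)_\q$ and $\LL(m)_\q$ for $m<n$ have nonnegative depth. Lemma \ref{rigid} gives $\depth\LL(n)_\q\geq-1$. Now \eqref{ETL} gives $\depth\E(n)_\q\geq0$, a contradiction.
\end{proof}

The next two lemmas verify (b) and (c). The first is a variant of the relation between residual intersections and sliding depth found in \cite{HVV}.

\begin{Lemma}\label{slide}
Assume Setting \ref{set}, and let $0\leq m\leq\ell$. For $n>c(m)$, the complex $\T(n)$ formed with $x_1,\dots,x_m$ has depth at least $d-m$.
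\end{Lemma}

\begin{proof}
We write $W_n[m]$, $H_n[m]$ and so on for the Koszul modules of $x_1,\dots,x_m$. By (D1) it suffices to prove
$$\depth W_n[m]\geq d-m+n\quad\text{for }n>c(m).$$
We use induction on $m$. For $m=0$ the modules vanish. Let $m<\ell$ and $c(m+1)<n\leq m+1$; for larger $n$ we have $W_n[m+1]=0$. The decomposition $\Lambda^n[m+1]=\Lambda^n[m]\oplus\Lambda^{n-1}[m]$ gives an exact sequence
$$0\to W_n[m]\to W_n[m+1]\to\Lambda^{n-1}[m]/Z'\to0,$$
where $Z'=\{z\in Z_{n-1}[m]\mid x_{m+1}z\in B_{n-1}[m]\}$. It is enough to show that the last term has depth at least $d-m+n-1$.

By induction, $\depth B_{n-1}[m]\geq d-m+n$. Hence $\Lambda^{n-1}[m]/B_{n-1}[m]$ has depth at least $d-m+n-1$, and each of its associated primes $\q$ has height $h\leq m-n+1$. Since $n>k-\ell+m+1$, we have $h<\ell-k$, so $c(h)=0$. Condition (1) now gives two possibilities:
\begin{equation}\label{alt}
I\subseteq\q\ \text{ and }\ I_\q=(J_m)_\q,\qquad\text{or}\qquad I\not\subseteq\q\ \text{ and }\ J_{h+1}\not\subseteq\q.
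\end{equation}

Suppose that $n\geq2$. Then $h+1\leq m$. In the first case of \eqref{alt}, $x_{m+1}$ kills $H_{n-1}[m]_\q$, and in the second case this module is zero. So $x_{m+1}H_{n-1}[m]$ vanishes at all its possible associated primes, and is therefore zero. The last term is then $W_{n-1}[m]$. It has the required depth by induction, because $n-1>c(m)$.

Suppose that $n=1$. Then $m\leq\ell-k-1$, the last term is $R/(J_m:x_{m+1})$, and the primes $\q$ above are the associated primes of $R/J_m$. In the first case of \eqref{alt}, both $J_m:x_{m+1}$ and $J_m:I$ localize to the unit ideal. In the second case $x_{m+1}\notin\q$, and both localize to $(J_m)_\q$. Every associated prime of $R/(J_m:I)$ is associated to $R/J_m$, so $J_m:x_{m+1}=J_m:I$. By (2), $R/(J_m:I)$ is Cohen-Macaulay. Its associated primes have height at most $m$, so its depth is at least $d-m$.
\end{proof}

\begin{Lemma}\label{local}
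Assume Setting \ref{set}, and let $F$ be the truncation at some $p\geq k$. Then $\E(n)_\q$ is exact whenever $n>k$ and $\hgt\q<\ell$.
\end{Lemma}

\begin{proof}
If $I\not\subseteq\q$, then $J\not\subseteq\q$ and $\K(n)_\q=\K_\q$ is exact. If $I\subseteq\q$, then $F$ localizes to the $I_\q$-adic filtration by (1). We may therefore work with the $I$-adic filtration. Write $\K(n)[m]$ for the complex formed with $x_1,\dots,x_m$. For $\q\in V(I)$ of height $h<\ell$ and for $h\leq m\leq\ell$, we claim that
\begin{equation}\label{lin}
H_i(\K(n)[m])_\q=0\quad\text{whenever } i<n \text{ and } n>k-\ell+m.
\end{equation}
The case $m=\ell$ is the lemma. Since $\K(n)[m+1]$ is the cone of a map $\K(n-1)[m]\to\K(n)[m]$, statement \eqref{lin} for $m$ implies it for $m+1$. So it suffices to treat $m=h$, which we do by induction on $h$. There is nothing to prove for $n\leq0$, so we must show that $\E(n)$ is exact for $n>c=c(h)$, where all complexes are now formed over $R_\q$ with $x_1,\dots,x_h$.

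By (3) and (D2), $\depth(R/I^j)_\q\geq c-j$ for $1\leq j\leq c$. Thus $\depth\LL(n)\geq0$ for $n\leq c$, by (D1). Let $n>c$, and assume that $\depth\LL(n')\geq0$ for all $n'<n$. Lemma \ref{slide} and (D2) give $\depth\T(n)\geq0$.

The complex $\E(n)$ is exact at every prime $\q'\subsetneq\q$. If $I\subseteq\q'$, this follows from \eqref{lin} for $\q'$. Otherwise it holds because $(J_h)_\q$ is a reduction of $I_\q$, so that $J_h\not\subseteq\q'$. By Proposition \ref{acyc}, $\E(n)$ is acyclic, and $H_0(\E(n))=0$ by (1). Hence $\E(n)$ is exact, and $\depth\LL(n)=\depth\T(n)\geq0$. This completes the induction on $n$.
\end{proof}

\begin{Theorem}\label{trunc}
Assume Setting \ref{set}, and let $p\geq k$. If $({\rm V}_n)$ holds for $k\leq n<p$, then $G^{(p)}$ is Cohen-Macaulay. In particular, $G^{(k)}$ is Cohen-Macaulay.
\end{Theorem}

\begin{proof}
Let $F$ be the truncation at $p$. In view of Lemma \ref{kos}, we prove $\depth\LL(n)\geq d-\ell$ by induction on $n$. For $n\leq k$ this follows from (3) and (D1).

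Let $n>k$. By Lemma \ref{slide}, $\depth\T(n)\geq d-\ell$. By Lemma \ref{local} and Proposition \ref{acyc}, $\E(n)$ is quasi-isomorphic to $F_n/JF_{n-1}$. If $n>p$, this module is zero and \eqref{ETL} finishes the proof.

Assume $k<n\leq p$, so that the module is $N_{n-1}$. By \eqref{ETL} it suffices to show that $H^i_\m(\E(n))\to H^i_\m(\T(n))$ is injective for $i\leq d-\ell$. Let $\alpha$ be in the kernel. Its image in $H^i_\m(\E(k))$ maps to zero in $H^i_\m(\T(k))$. Since $H^{i-1}_\m(\LL(k))=0$, that image is zero. Composing with $\E(k)\to H_0(\E(k))=N_{k-1}$, we see that $\alpha$ lies in the kernel of
$$H^i_\m(N_{n-1})\longrightarrow H^i_\m(N_{k-1}).$$
This map is injective by $({\rm V}_{n-1})$. Hence $\alpha=0$.
\end{proof}

\section{Almost Cohen-Macaulayness and Cohen-Macaulayness of ${\rm gr}_I(R)$}

We first pass from $G^{(p)}$ to $G$. In this step $R$ need not be Cohen-Macaulay.

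\begin{Theorem}\label{free}
Let $p\geq1$, and assume that $\dim A/Q=d$ for every associated prime $Q$ of $G^{(p)}$. Suppose that $I^{p+1}/JI^p\cong D=R/\p$, where $D$ is a normal domain with $\dim D\leq d-\ell$. Then $\dim D=d-\ell$, and the following hold.
\begin{itemize}
\item[(a)] $C^{(p)}\cong\bigoplus_{j=p+1}^{r}D[X_1,\dots,X_\ell](-j)$.
\item[(b)] $\depth G\geq\min\{\depth G^{(p)},\ \depth D+\ell-1\}$.
\item[(c)] If $G^{(p)}$ is Cohen-Macaulay and $D$ is not, then $\depth G=\depth D+\ell-1$.
\end{itemize}
\end{Theorem}

\begin{proof}
Write $C=C^{(p)}=\mathcal R/\mathcal F$, where $\mathcal R=R[It]$ and $\mathcal F=\bigoplus_{n\geq0}F_nt^n$. Choose $a,b$ as in \eqref{ab}, and put $\theta=at$ and $e=abt^{p+1}$. Let $s_j\in C$ be the class of $\theta^je$. The $s_j$ generate $C$ over $A$ by \eqref{ab}. Moreover $s_0\neq0$ and $\p s_0=0$.

From $I^{p+1}=JI^p+(ab)$ we get $\theta\mathcal F\subseteq\mathcal F+Ae$. So, for any localization $A'$ of $A$, any ideal $\mathfrak a$ of $A'$ and any $f_i\in A'$, multiplication by $\theta$ gives the rule
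\begin{equation}\label{shift}
\sum f_is_i\in\mathfrak aC'\ \Longrightarrow\ \sum f_is_{i+1}\in\mathfrak aC'+A's_0,\qquad\text{where }C'=C\otimes_AA'.
\end{equation}

\begin{Claim}
The only associated prime of $C$ is $\p A$, and $\dim D=d-\ell$.
\end{Claim}

Let $Q$ be an associated prime. It is the annihilator of the class of some $z\in I^n\setminus F_n$. Choose $m<n$ with $z\in F_m\setminus F_{m+1}$. If $f\in Q$ is a form of degree $j$, then $f(x)z\in F_{n+j}\subseteq F_{m+j+1}$. Hence $Q$ kills the nonzero class of $z$ in $[G^{(p)}]_m$, and so $\dim A/Q\geq d$. On the other hand, $C$ vanishes at all primes of $R$ that do not contain $\p$, so $\p A\subseteq Q$. Since $\dim A/\p A=\dim D+\ell\leq d$, the claim follows.

\begin{Claim}
One has $\p C=0$.
\end{Claim}

By Claim 1, $C$ embeds in its localization $C'$ at $\p A$. Suppose that $j$ is least with $\p s_j\neq0$, and choose $z\in\p$ with $zs_j\neq0$. Then $j\geq1$ and $zs_{j-1}=0$. By \eqref{shift}, $zs_j=fs_0$ for some $f\in A'=A_{\p A}$. Here $f$ is a unit, since $\p s_0=0$. Repeated use of \eqref{shift} gives
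$$zs_{j+i}-fs_i\in\sum_{m<i}A's_m\quad\text{for all }i\geq0.$$
By induction on $i$, every $s_i$ lies in $\p C'$. Nakayama's Lemma gives $C'=0$, a contradiction.

\medskip

(a) By the claims, $C$ is a torsion-free module over the normal domain $P=D[X_1,\dots,X_\ell]$. Let $\rho$ be its rank. For a prime $Q$ of $P$, consider the vector space $C\otimes_P\kappa(Q)$, which is spanned by the $s_j$. By \eqref{shift}, once some $s_j$ lies in the span of its predecessors, so do all later ones. Thus, if the space has dimension $\mu$, then $s_0,\dots,s_{\mu-1}$ is a basis.

If $\hgt Q\leq1$, then $C_Q$ is free over $P_Q$, so $\mu=\rho$. It follows that $C_\circ=\sum_{j<\rho}Ps_j$ is free on $s_0,\dots,s_{\rho-1}$, and that $(C_\circ)_Q=C_Q$ for all such $Q$. Since $P$ is normal, inside $C\otimes_P{\rm Frac}(P)$ we have
$$C\subseteq\bigcap_{\hgt Q\leq1}(C_\circ)_Q=C_\circ.$$
So $C$ is free, with basis in degrees $p+1,\dots,p+\rho$. Finally $C/(X_1,\dots,X_\ell)C=\bigoplus_{n>p}I^n/JI^{n-1}$, which gives $r=p+\rho$.

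(b) and (c). The module $N_p$ is supported on $V(I)$, so $I\subseteq\p$. By Claim 2, $I^{n+1}\subseteq F_n$ for all $n$. Setting $M=\bigoplus_nF_n/I^{n+1}$, we obtain exact sequences
$$0\to C(1)\to G^{(p)}\to M\to0,\qquad 0\to M\to G\to C\to0.$$
By (a), $C$ has depth $\delta=\depth D+\ell$, and (b) follows from the depth lemma. In the situation of (c) we have $\delta<d=\depth G^{(p)}$. The first sequence then gives $\depth M=\delta-1$, and the second gives $\depth G=\delta-1$.
\end{proof}

Combining this with Section 3 gives the second main theorem.

\begin{Theorem}[Sally's Conjecture in arbitrary analytic spread]\label{sally}
Assume Setting \ref{set}. Let $p\geq k$, and assume $({\rm V}_n)$ for $k\leq n<p$, which is no condition if $p=k$.
\begin{itemize}
\item[(a)] If $I^{p+1}=JI^p$, then $G$ is Cohen-Macaulay.
\item[(b)] If $I^{p+1}/JI^p\cong D=R/\p$ is a normal domain, then $\dim D=d-\ell$ and
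$$\depth G\geq\depth D+\ell-1,$$
with equality if $D$ is not Cohen-Macaulay. Thus $\depth G\geq d-1$ if and only if $D$ is Cohen-Macaulay.
\item[(c)] If $\lambda(I^{p+1}/JI^p)\leq1$, then $\depth G\geq d-1$.
\end{itemize}
\end{Theorem}

\begin{proof}
By Theorem \ref{trunc}, $G^{(p)}$ is Cohen-Macaulay. In (a) it equals $G$. In (b), condition (1) shows that $N_p$ vanishes at all primes of height less than $\ell$. Hence $\dim D\leq d-\ell$, and Theorem \ref{free} applies. Part (c) follows from (a) and from (b) with $\p=\m$.
\end{proof}

Part (a) with $p=k$ is essentially the theorem of \cite{JU,GNN}. Applying part (c) to the three cases marked ($\star$) in Section 2 gives the following.

\begin{Corollary}\label{maxspread}
Let $R$ be Cohen-Macaulay, let $I$ satisfy $G_d$ and $\ell=d$, and let $J$ be a general minimal reduction. Then $\depth G\geq d-1$ in each of the following cases.
\begin{itemize}
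\item[(a)] $I$ satisfies $AN^-_{d-2}$, and \eqref{old} holds for some $p\geq1$.
\item[(b)] $I$ satisfies $AN^-_{d-3}$, $\depth R/I\geq1$, and for some $p\geq2$ one has $\lambda(I^{p+1}/JI^p)\leq1$ and $JI\cap I^{n+1}=JI^n$ for $2\leq n<p$.
\item[(c)] $I$ is strongly Cohen-Macaulay and $\lambda(I^{d-g+2}/JI^{d-g+1})\leq1$.
\end{itemize}
\end{Corollary}

We turn to the Cohen-Macaulay property. For $k=\ell-g+1$, the conditions $({\rm V}_n)$ are also necessary. When $\ell=d$, such a criterion is due to Corso, Ghezzi, Polini and Ulrich \cite[Theorem 3.7]{CGPU}, and the necessity of the intersection conditions goes back to Polini and Ulrich \cite{PU}. Section 3 gives a short proof for every $\ell$.

\begin{Theorem}\label{CM}
Let $R$ be Cohen-Macaulay, let $I$ satisfy $G_\ell$, let $J$ be a general minimal reduction, and put $k=\ell-g+1$. Assume that $\depth R/I^j\geq d-g-j+1$ for $1\leq j\leq k$. Then $G$ is Cohen-Macaulay if and only if $({\rm V}_n)$ holds for all $n\geq k$.
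\end{Theorem}

\begin{proof}
Sufficiency follows from Theorem \ref{sally}(a) with $p$ large. Conversely, let $G$ be Cohen-Macaulay and use the $I$-adic filtration. By Lemma \ref{kos}, every $\LL(n)$ has depth at least $d-\ell$. By Proposition \ref{acyc} and Lemmas \ref{slide} and \ref{local}, $\E(n)$ is acyclic for $n>k$. The same holds for $n=k$. This is clear if $k=1$, and otherwise Setting \ref{set} also holds with $k-1$ in place of $k$.

Since $H_i(\K)=0$ for $i>\ell-g$, the map $\K(n)\to\E(n)$ is a quasi-isomorphism for $n\geq k$. Hence $\K(n)$ is quasi-isomorphic to $N_{n-1}$ for these $n$.

Fix $n\geq k$. The complex $M=\K(k)/\K(n+1)$ is the kernel of $\LL(n+1)\to\LL(k)$, so it has depth at least $d-\ell$. Its only homology modules are $H_1(M)$ and $H_0(M)$, which are the kernel and the cokernel of $N_n\to N_{k-1}$. Suppose that $\q$ is a minimal prime of $H_1(M)$. Then $\hgt\q\geq\ell$, because $N_n$ vanishes in smaller height. So (D2) gives $\depth M_\q\geq0$, whereas (D3) gives $\depth M_\q=-1$. Therefore $H_1(M)=0$ and $\depth H_0(M)\geq d-\ell$, which is $({\rm V}_n)$.
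\end{proof}

For stretched ideals the criterion becomes numerical, once the index of nilpotency is measured modulo $JI^{k-1}$ instead of $J$.

\begin{Corollary}\label{stretched}
Assume Setting \ref{set} with $\ell=d$, and suppose that $\lambda(I^{k+1}/(JI^k+I^{k+2}))\leq1$. Put
$$\sigma=\min\{n\geq k\mid I^{n+1}\subseteq JI^{k-1}\}.$$
If $r\leq\sigma$, then $G$ is Cohen-Macaulay. Under the hypotheses of Theorem \ref{CM}, the converse holds.
\end{Corollary}

\begin{proof}
The module $N_k$ is cyclic by Nakayama's Lemma. By \eqref{ab}, multiplication by $a$ maps $N_m$ onto $N_{m+1}$ for $m\geq k$. Hence $\lambda(N_m/IN_m)\leq1$ for all $m\geq k$.

Assume $r\leq\sigma$. Then $N_n=0$ for $n\geq\sigma$. For $k\leq n<\sigma$, filter $N_n$ by the images of $I^{n+1},\dots,I^{\sigma+1}$, the last of which is zero. The factors are quotients of the modules $N_m/IN_m$ with $n\leq m<\sigma$, so $\lambda(N_n)\leq\sigma-n$. The images of the same ideals in $N_{k-1}$ are strictly decreasing, by Nakayama's Lemma and the choice of $\sigma$. So the image of $N_n$ in $N_{k-1}$ has length at least $\sigma-n$, and $N_n\to N_{k-1}$ is injective. Theorem \ref{sally}(a) now applies.

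For the converse, $({\rm V}_\sigma)$ gives $I^{\sigma+1}=JI^{k-1}\cap I^{\sigma+1}=JI^\sigma$.
\end{proof}

Recall from \cite{MX} that an ideal with $\ell=d$ is {\it $j$-stretched} if $I^2/(JI+I^3)$ has length at most one after passing to $R/(J_{d-1}:I^\infty)$, for general $J$. If $G_d$ and $AN^-_{d-2}$ hold and $\depth R/I\geq1$, this is equivalent to $\lambda(I^2/(JI+I^3))\leq1$; see the proof of \cite[Lemma 3.4]{MX}. By \eqref{ab}, such ideals satisfy the length hypothesis of Corollary \ref{stretched} for every $k$.

\section{The height two case and further examples}

Consider a perfect ideal of height two with $d+1$ generators. Equality of the ideals $J:I$ and $I_1(\varphi)$ below is the classical row condition, which makes $G$ Cohen-Macaulay. Our theorem handles the next case. A similar length computation for $\m$-primary almost complete intersections appears in \cite{HSV}.

\begin{Proposition}\label{row}
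Let $R$ be Gorenstein. Let $I$ be a perfect ideal of height two satisfying $G_d$, with $\ell=d$ and $\mu(I)=d+1$. Let $\varphi$ be a minimal presentation matrix of $I$, and let $J$ be a general minimal reduction. Then
$$\lambda(I^d/JI^{d-1})\leq\lambda(I_1(\varphi)/(J:I)).$$
If the right side is at most one, then $\depth G\geq d-1$.
\end{Proposition}

\begin{proof}
Write $I=(x_1,\dots,x_d,a)$, and take the $(d+1)\times d$ matrix $\varphi$ with respect to these generators. Its last row $f=f_1,\dots,f_d$ generates $J:I$, so it is a system of parameters. Put $S=R[T_1,\dots,T_{d+1}]$, and let $l=l_1,\dots,l_d$ be the entries of $(T_1,\dots,T_{d+1})\varphi$. Then $S/(l)={\rm Sym}(I)$.

Since $H^i_\m(S)=0$ for $i\neq d$, the Koszul complex $K(l;S)$ satisfies
$$H^0_\m(K(l;S))=\big(0:_{H^d_\m(S)}(l)\big)(-d).$$
The component of degree $d$ is $U=0:_{H^d_\m(R)}I_1(\varphi)$, which has length $\lambda(R/I_1(\varphi))$. The augmentation maps $U$ into $H^0_\m({\rm Sym}_d(I))$. Its image therefore consists of classes of forms of degree $d$ that vanish at $(x_1,\dots,x_d,a)$.

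Now specialize $T_1,\dots,T_d$ to $0$ and $T_{d+1}$ to $1$. This maps $K(l;S)$ to $K(f;R)$, and on $H^0_\m$ it induces the inclusion $U\subseteq0:_{H^d_\m(R)}(f)\cong R/(f)$. So the coefficients of $T_{d+1}^d$ in the forms above give a submodule of $R/(f)$ of length $\lambda(U)$. These coefficients kill $a^d$ modulo $JI^{d-1}$, and so does $(f)$. As $a^d$ generates $N_{d-1}$, we get
$$\lambda(N_{d-1})\leq\lambda(R/(f))-\lambda(R/I_1(\varphi)).$$
The ideal $I$ is strongly Cohen-Macaulay \cite{Hu}, so the last assertion follows from Corollary \ref{maxspread}(c).
\end{proof}

In the next two examples, $R=\mathbb C[z_1,\dots,z_d]_{(z_1,\dots,z_d)}$ and $I=I_d(\varphi)$, where $\varphi$ is a general homogeneous $(d+1)\times d$ matrix with the stated column degrees. Such an ideal is perfect of height two and satisfies $G_d$. It also satisfies $AN^-_{d-2}$ \cite{Hu2}, and $\depth R/I=d-2$. We take $J$ general.

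\begin{Example}\label{linear}
Let $d\geq4$, and let all columns be linear. Then $I$ is $j$-stretched and $G$ is Cohen-Macaulay, but the reduction number is $d-1$ and the index of nilpotency is $1$. So the implication {\rm(a)}$\Rightarrow${\rm(b)} of \cite[Theorem 4.1]{MX} fails.
\end{Example}

\begin{proof}
By \cite[Theorem 1.3]{MU}, $\ell=d$ and the reduction number is $d-1$. Theorem \ref{sally}(a) with $p=k=d-1$ shows that $G$ is Cohen-Macaulay. A general row of $\varphi$ generates $\m$, so $I/J\cong R/\m$. Thus $I^2\subseteq J\neq I$, and the index of nilpotency $\min\{n\mid I^{n+1}\subseteq J\}$ is $1$. Also $\lambda(I^2/JI)\leq1$, so $I$ is $j$-stretched. The number $1+\lambda(I^2/JI)$, which is identified with the index of nilpotency in \cite{MX}, is at most $2$. It too differs from $d-1$.
\end{proof}

\begin{Example}\label{almlin}
Let $d\geq3$, and let the column degrees be $1,\dots,1,2$. Then Proposition \ref{row} gives $\depth G\geq d-1$. However, $I$ is not $j$-stretched, and \eqref{old} fails for every $p$.
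\end{Example}

\begin{proof}
One has $\ell=d$ by \cite{BM}. The ideal $J:I$ has colength two and $I_1(\varphi)=\m$, so Proposition \ref{row} applies. Being perfect of height two and generically a complete intersection, $I$ is syzygetic \cite{SV}. Hence $I^2/JI\cong{\rm Sym}_2(I/J)\cong R/(J:I)$ has length two. Since $I\subseteq\m^2\subseteq J:I$, we have $I^3\subseteq JI$ and $J\cap I^2=I^2\neq JI$.
\end{proof}

For this graded family, Boswell and Mukundan \cite{BM} proved that the Rees algebra is almost Cohen-Macaulay by computing its equations.

A well-known ideal shows that the length bound and the depth hypothesis in Theorem \ref{sally} are both needed.

\begin{Example}
Let $R=\mathbb C[[y,z]]$, $I=(y^4,y^3z,yz^3,z^4)$ and $J=(y^4,z^4)$. Then $I^2=\m^8$, $I^3=JI^2$ and $\lambda(I^2/JI)=2$. The class of $y^2z^2$ in $R/I$ is a nonzero socle element of $G$, so $\depth G=d-2$. With $k=1$, this shows that length two cannot be allowed. With $k=2$, it shows that condition {\rm(3)} cannot be dropped.
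\end{Example}

It remains to show that normality is needed.

\begin{Example}\label{nonnormal}
For every $d\geq4$ there are a Cohen-Macaulay local ring $R$ of dimension $d$ and an ideal $I$ with $\ell=1$ that satisfy Setting \ref{set} for $k=1$, such that $I^2/JI$ is isomorphic to a Cohen-Macaulay domain $R/\p$ and $\depth G\leq1$.
\end{Example}

\begin{proof}
Put $q=d-2$ and
$$V=\mathbb C[[s,y_1,\dots,y_q]]\ \supseteq\ D=\mathbb C[[s^{q+1},\dots,s^{2q},y_1,\dots,y_q]].$$
The powers of $s$ missing from $D$ are $s,\dots,s^q$ and $s^{2q+1}$. The ring $D$ is a Cohen-Macaulay domain of dimension $d-1$, and $V$ is a maximal Cohen-Macaulay $D$-module. Let
$$\gamma=\sum_{i=1}^qy_is^i,\qquad B=V\times D[\varepsilon]/(\varepsilon^2),\qquad\beta=(\gamma,\varepsilon),\qquad U=D+D\beta,$$
with $D$ embedded diagonally in $B$. As $D$-modules, $B=D\oplus D\beta\oplus V$, where $V$ stands for $V\times0$. Since $\beta^j=(\gamma^j,0)$ for $j\geq2$, we have
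$$U^n=U\oplus(D\gamma^2+\cdots+D\gamma^n)\quad\text{for }n\geq2.$$

Define subsets of $B[[x]]$ by
$$R=D+xB[[x]],\qquad I=xU+x^2B[[x]],\qquad J=xR,\qquad\p=xB[[x]].$$
Then $R$ is a local ring. As a $D[[x]]$-module it is $D[[x]]\oplus x(D\beta\oplus V)[[x]]$, so it is Cohen-Macaulay of dimension $d$. We have $I^n=x^nU^n+x^{n+1}B[[x]]$, and therefore $N_n\cong U^{n+1}/U^n$. As $\gamma$ is integral over $D$, the ideal $J$ is a reduction of $I$. Furthermore $N_1\cong D\gamma^2\cong R/\p$. The element $x$ is regular, and $R/I\cong D\oplus V$ has depth $d-1$. So Setting \ref{set} holds with $k=1$.

The module $R/I^3$ contains $x^3B[[x]]/I^3\cong V/\gamma^2(D+D\gamma)$, which is killed by $\p$ and in turn contains a copy of $V/(D+D\gamma)$. The class of $s^{2q+1}$ in this last module is nonzero, because $D+D\gamma\subseteq D+(y_1,\dots,y_q)V$. It is killed by $s^{q+1},\dots,s^{2q}$. It is also killed by each $y_i$, because
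$$s^{2q+1-i}\gamma-y_is^{2q+1}=\sum_{j\neq i}y_js^{2q+1-i+j}\in D.$$
Thus $\depth R/I^3=0$. Some nonzero element of $G$ is then killed by $\m$, and so $\depth G\leq\dim G/\m G=1$.
\end{proof}

\end{document}
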